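# A short trace proof of Hoffman's eigenvalue-sum bound for the quantum chromatic number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wocjan, Elphick and Darbari proved that Hoffman's bound $\chi\ge 1+\kappa$ holds for the quantum chromatic number. We give a short proof that uses only the spectral theorem and one trace estimate for each colour. The same construction, with the Schur product theorem, also proves the recent strengthening of Coutinho and Higino to the Lovász theta number, without entropy splitting or antiblocking duality.

## 1. The theorem and its known proofs

Let $G=(V,E)$ be a simple graph on $n\ge1$ vertices. A *quantum $c$-colouring* of $G$ in dimension $d\ge 1$ is a family of orthogonal projectors $P_{v,k}\in\mathbb C^{d\times d}$, for $v\in V$ and $1\le k\le c$, such that

$$
\sum_{k=1}^c P_{v,k}=I_d\quad(v\in V),\qquad P_{u,k}P_{v,k}=0\quad(uv\in E,\ 1\le k\le c).
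$$

The *quantum chromatic number* $\chi_q(G)$ is the least $c$ for which such a family exists in some dimension [3, 12].

Throughout, $A$ is a Hermitian matrix indexed by $V$ with $A_{uv}=0$ unless $uv\in E$. The main example is the adjacency matrix. We list the eigenvalues of $A$ in **increasing** order, $\lambda_1\le\dots\le\lambda_n$, with orthonormal eigenvectors $x_1,\dots,x_n$. Put

$$
\sigma_r=\lambda_n+\sum_{i=1}^r\lambda_i\quad(0\le r\le n-1),\qquad \kappa=\min\{r:\sigma_r\le0\}.
$$

The minimum exists because $\sigma_{n-1}=\operatorname{tr}A=0$.

**Theorem 1** (Wocjan, Elphick and Darbari [13]). *We have $\chi_q(G)\ge1+\kappa$.*

This is the main theorem of [13] (Theorem 2 in the preprint, Theorem 7 in the journal). It is stated there for adjacency matrices of connected graphs, with a remark on Hermitian weights. Hoffman [10] proved the bound for the ordinary chromatic number.

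### Previous proofs

I know of two routes to Theorem 1.

**Interlacing.** Wocjan, Elphick and Darbari compress $A\otimes I_d$ to a subspace of dimension between $d$ and $cd$, built from the colouring and the Perron vector. They show that the compression has trace zero, and determine its largest eigenvalue and that eigenvalue's multiplicity. They then interlace the remaining eigenvalues. This bounds an auxiliary threshold $\kappa_d$ for $A\otimes I_d$, which is compared with $\kappa$ by a rounding argument. Abiad and Meeus [1] follow the same route for distance colourings.

**Entropy splitting.** Coutinho and Higino [5] proved the stronger bound $\lceil\vartheta(\overline G)\rceil\ge1+\kappa$ for real weights, together with a fractional refinement. This improves a bound of de Carli Silva, Coutinho and Grandsire [4] for the fractional chromatic number. It gives the bound on $\chi_q$ through the inequality $\vartheta(\overline G)\le\chi_q(G)$ of [12]. Their proof combines the entropy splitting theorem [6], the antiblocking theorem for theta bodies [8], a matrix lifting lemma, and a variational formula for eigenvalue sums.

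### What is new

The contribution is a simpler method of proof. We shift $A$ by $t=-\lambda_\kappa$ and keep $\kappa$ terms of its spectral decomposition. The resulting matrix has trace greater than $\kappa t$, and each colour accounts for at most $t$ of that trace.

Section 2 is the complete proof of Theorem 1. It needs no interlacing or min–max theorem, no Perron–Frobenius theory, no auxiliary threshold and no optimization theory. It treats the colours one at a time, and the only eigenvalues it mentions are those of $A$.

The other two sections are supplements. Section 3 uses the same matrix to give an elementary proof of the Coutinho–Higino bound. Section 4 shortens the proof of the companion bound in [13]. To my knowledge, the proofs in Sections 2 and 3 are new.

Some ingredients are borrowed. The block projectors $P_k$ and the identity (2) are due to Elphick and Wocjan [7]. The ranges of the matrices $R_k$ below appear in [13]. Shifting by a threshold eigenvalue and truncating is the standard dual certificate for Ky Fan's eigenvalue sums; see [2] and [4, Section 2]. None of the results of these papers is assumed.

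We write $X\preceq Y$ when $Y-X$ is positive semidefinite. This order is preserved by $X\mapsto X\otimes I_d$ and by $X\mapsto S^*XS$.

## 2. Proof of Theorem 1

The case $\kappa=0$ is trivial, so let $\kappa\ge1$. Then $\sigma_{\kappa-1}>0\ge\sigma_\kappa$, and hence $t:=-\lambda_\kappa>0$.

**Truncate the spectrum.** Put

$$
L=\sum_{i\in\{1,\dots,\kappa-1\}\cup\{n\}}(\lambda_i+t)\,x_ix_i^*,\qquad z=\sqrt{\lambda_n+t}\;x_n .
$$

The sum over all $i$ would be $A+tI$. Since $\lambda_i+t\ge0$ for $i\ge\kappa$ and $\lambda_i+t\le0$ for $i<\kappa$, we have

$$
L\preceq A+tI,\qquad L\preceq zz^*,\qquad \operatorname{tr}L=\sigma_{\kappa-1}+\kappa t>\kappa t. \tag{1}
$$

**Bound the share of each colour.** Take a quantum $c$-colouring in dimension $d$, and form the block-diagonal projectors $P_k=\bigoplus_{v\in V}P_{v,k}$. Then

$$
\sum_kP_k=I,\qquad P_k(A\otimes I_d)P_k=0, \tag{2}
$$

because the $(u,v)$ block of the last product is $A_{uv}P_{u,k}P_{v,k}=0$. By (1) and (2), the matrix $M_k=P_k(L\otimes I_d)P_k$ satisfies

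$$
M_k\preceq tP_k\preceq tI,\qquad M_k\preceq R_k:=P_k(zz^*\otimes I_d)P_k .
$$

The matrix $R_k$ has rank at most $d$. So we can compute $\operatorname{tr}M_k$ in an orthonormal basis that has at most $d$ vectors outside $\ker R_k$. Each of those vectors contributes at most $t$, and every other basis vector contributes at most $0$. Hence

$$
\operatorname{tr}\big((L\otimes I_d)P_k\big)=\operatorname{tr}M_k\le dt. \tag{3}
$$

Summing over $k$ gives $d\operatorname{tr}L\le cdt$. Thus $\kappa t<\operatorname{tr}L\le ct$, and so $c\ge\kappa+1$. $\qquad\blacksquare$

**Remark.** The proof of (3) applies to any one family of projectors on $\mathbb C^d$ that are orthogonal along edges. If they all have rank one, (3) reads $\operatorname{tr}L\le dt$, so $d\ge1+\kappa$. Thus the orthogonal rank of $G$ is also at least $1+\kappa$. This was asked in [13] and answered in [5].

## 3. The same matrix gives the theta bound

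Let $J$ be the all-ones matrix, and let $\circ$ denote the entrywise product. We use the Schur product theorem: if $Q\succeq0$ and $X\preceq Y$, then $Q\circ X\preceq Q\circ Y$.

We take one of Lovász's standard formulas [11, Theorem 3] as the definition of $\vartheta(\overline G)$. It is the minimum of the largest eigenvalue of $B$, over real symmetric matrices $B$ with $B_{uv}=1$ whenever $u=v$ or $uv\in E$.

**Theorem 2** (Coutinho and Higino [5], for real $A$). *If $\kappa\ge1$, then*

$$
\vartheta(\overline G)\ \ge\ \kappa+\frac{\sigma_{\kappa-1}}{|\lambda_\kappa|}.
$$

*In particular, $\lceil\vartheta(\overline G)\rceil\ge1+\kappa$.*

The right-hand side of the display is the quantity $1+\rho(A)$ of [5], so this is their full fractional bound.

*Proof.* Keep $t$, $L$ and $z$ from Section 2, and write $\theta=\vartheta(\overline G)\ge1$. By (1), we must show that $\operatorname{tr}L\le\theta t$.

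Take an optimal $B$ and put $C=(\theta I-B+J)/\theta$. Then $C$ has unit diagonal, vanishes on edges, and satisfies $\theta C\succeq J\succeq0$. In particular $C\circ(A+tI)=tI$. By (1) and the Schur product theorem,

$$
C\circ L\preceq tI,\qquad L\preceq zz^*,\qquad J\preceq\theta C. \tag{4}
$$

Restrict all matrices and vectors in (4) to the indices $v$ with $w_v:=L_{vv}>0$. Such indices exist because $\operatorname{tr}L>0$. The restriction preserves (4) and does not decrease $\operatorname{tr}L$, so it suffices to bound $\sum_v w_v$ over these indices.

Let $D=\operatorname{diag}(1/w_v)$, and let $s$ be the largest eigenvalue of $D^{-1/2}CD^{-1/2}$. Then $Q=sD-C$ is positive semidefinite and singular. Since $D\circ L=I$, we obtain

$$
(s-t)I\ \preceq\ sI-C\circ L\ =\ Q\circ L\ \preceq\ Q\circ zz^*\ =\ \operatorname{diag}(z)\,Q\,\operatorname{diag}(z)^* .
$$

The last matrix is singular, so $s\le t$. Therefore

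$$
J\preceq\theta C\preceq\theta sD\preceq\theta tD.
$$

Evaluating the two outer quadratic forms at $w$ gives $\big(\sum_v w_v\big)^2\le\theta t\sum_v w_v$. Hence $\sum_vw_v\le\theta t$. $\qquad\blacksquare$

## 4. The companion bound

For completeness we also prove the second bound of [13], which extends a bound of Haemers [9]. The test vector is the one used in [13]. One convexity inequality replaces the rank-one correction, compression and interlacing that follow it there.

**Theorem 3** ([13]). *Suppose that $n\ge2$ and $\lambda_{n-1}>0$, and let $g$ be the multiplicity of $\lambda_1$. Then*

$$
\chi_q(G)\ge1+\min\left\{g,\ \frac{|\lambda_1|}{\lambda_{n-1}}\right\}.
$$

*Proof.* Take a quantum $c$-colouring in dimension $d$, with $P_k$ as in (2). We may assume $c\le g$. Note that $\lambda_1<0$, since $\operatorname{tr}A=0$.

The subspace $H=x_n^\perp\otimes\mathbb C^d$ has codimension $d$. It contains the $\lambda_1$-eigenspace of $A\otimes I_d$, which has dimension $gd>(c-1)d$. So this eigenspace contains a unit vector $y$ with $P_ky\in H$ for all $k<c$. Then also $P_cy=y-\sum_{k<c}P_ky\in H$.

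The quadratic form $q(h)=\lambda_{n-1}\|h\|^2-h^*(A\otimes I_d)h$ is nonnegative on $H$, and hence convex on $H$. Using (2), we get

$$
\lambda_{n-1}+|\lambda_1|=q\Big(\sum_kP_ky\Big)\le c\sum_kq(P_ky)=c\,\lambda_{n-1}\sum_k\|P_ky\|^2=c\,\lambda_{n-1}.
$$

Dividing by $\lambda_{n-1}$ completes the proof. $\qquad\blacksquare$
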